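# Horseshoes and an Ergodic Chaotic Sea in Andreev Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos in classical Andreev billiards in a uniform magnetic field, previously inferred from numerical work, is established rigorously. Every piecewise smooth convex billiard other than the disc is shown to have positive topological entropy for an open set of fields. For the Bunimovich stadium this holds whenever the cyclotron radius is smaller than the radius of the caps. The disc itself becomes chaotic in a much stronger sense when a single, arbitrarily short superconducting barrier is inserted. Its phase space then contains a sharply bounded ergodic component, which can occupy a fraction arbitrarily close to one. The Lyapunov exponent of this component is $f\ln(1/f)+O(f)$, where $2\pi f$ is the angle subtended by the barrier.

---

Billiards are among the few mechanical systems in which chaos can be proved [1]. Such proofs come in two strengths. The first produces a horseshoe, i.e., a set of orbits that realizes arbitrary sequences of symbols, and hence gives positive topological entropy. The second shows that the Lyapunov exponent is positive on a set of positive area, and ideally that this set is ergodic. Only the second accounts for a chaotic sea in a Poincaré section.

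Kosztin, Maslov and Goldbart [2] introduced Andreev billiards (ABs), whose superconducting walls reverse the whole velocity of a quasiparticle [3]. Without a magnetic field, every orbit retraces itself. From Poincaré sections and finite-time Lyapunov exponents computed for a stadium, these authors concluded that a field destroys integrability for all but highly regular shapes. Later work has treated adiabatic invariants and spectra [4], transport [5], a pseudointegrable circular billiard with mixed walls [6], and field-free polygons [7]. For conventional billiards (CBs) in a field there are theorems on hyperbolicity [8] and on the absence of polynomial integrals [9], but these rest on specular reflection. To our knowledge, neither kind of chaos has been proved for a billiard with purely Andreev walls. In this Letter we prove both.

The first result concerns the role of shape. Let $\Omega$ be a convex table bounded by finitely many closed $C^3$ arcs, and let $R_{\rm in}$ be its inradius. Let $R_0$ be the largest radius such that $\Omega$ is a union of discs of that radius, with $R_0=0$ if $\Omega$ has a corner. Denote the cyclotron radius by $R_{\rm c}$.

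**(A)** *If $\Omega$ is neither a disc nor a stadium, then $R_0<R_{\rm in}$, and the AB has a topological horseshoe for an open dense set of $R_{\rm c}$ in $(R_0,R_{\rm in})$. A stadium with caps of radius $R$, and straight sides of any positive length, has one for every $R_{\rm c}<R$.*

Among these tables, therefore, the disc is the only one whose topological entropy vanishes at all fields.

The second result concerns a disc of radius $R$ containing a straight barrier of length $\ell$ and zero thickness, which is Andreev reflecting on both faces. The barrier lies on a line at distance $R/2$ from the center, and its midpoint is $P$. Taking the center as origin, set

$$
\beta=\frac{R}{R_{\rm c}},\qquad \sigma(x)=\beta\Big(1-\frac{|x|^2}{R^2}\Big),\qquad \sigma_0=\sigma(P),\qquad p_*=\min_{\rm barrier}\sigma-1 .
$$

Let $T$ be the map from one collision with the outer wall to the next. It preserves $ds\,dp$, where $s$ is arclength and $p=\cos\alpha$ is the tangential momentum.

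**(B)** *Suppose that $\beta\ge10$ and $1+1/\beta\le\sigma_0<2$. Then, for all sufficiently small $\ell$:*

*(i) The region $|p|>p_*$ is invariant. For $|p|<p_*$, the map $T$ coincides with that of the empty disc, except in two bands $|p|=(\sigma_0-1)/2+O(\ell/R_{\rm c})$.*

*(ii) $T$ is ergodic on $|p|>p_*$. It exchanges the two halves of this region, and $T^2$ is Bernoulli on each.*

*(iii) On this region the Lyapunov exponent $\lambda$ of $T$ is positive and equals the Kolmogorov–Sinai entropy. If the barrier subtends the angle $2\pi f$ at the center then, as $\ell\to0$ at fixed $\beta$ and $\sigma_0$,*

$$
\lambda=f\ln(1/f)+O(f). \tag{1}
$$

For $\sigma_0=1+1/\beta$ the chaotic sea occupies more than the fraction $1-1/\beta$ of the section, however short the barrier. The smallness conditions on $\ell$ are uniform on compact sets of parameters. For example, one fixed table with $|P|^2=0.89R^2$ is covered for all $10\le\beta\le18$. A sharp division of phase space is known for CBs in Bunimovich's mushrooms [10], where its mechanism is different.

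Both proofs describe an arc of the trajectory by the center $c$ of its cyclotron circle, as has been done for CBs [9]. Electrons and holes have the same ratio of charge to mass, so both circulate in the same sense, which we take to be counterclockwise. Reversing the velocity ${\bf v}$ at a wall point $x$ therefore gives

$$
c'=2x-c. \tag{2}
$$

Let $\boldsymbol\tau$ be the unit tangent to the wall. Displacing $c$ along $\boldsymbol\tau$ displaces $x$ equally, whereas displacing $c$ along ${\bf v}$ leaves $x$ fixed to first order. The derivative of Eq. (2) thus fixes $\boldsymbol\tau$ and reverses ${\bf v}$, and its determinant is $-1$.

We begin with (A). The horseshoe will consist of nearly grazing orbits, and will be obtained by stretching paths, a technique that Clarke and Ramírez-Ros have applied to field-free CBs bounded by circular arcs [11].

Call the *core* the convex set of centers of discs of radius $R_{\rm c}$ contained in $\Omega$. For $R_{\rm c}=R_{\rm in}$ the core is a point or a segment. Hence $R_0=R_{\rm in}$ only if $\Omega$ is a disc or a stadium. For any other table, choose $R_{\rm c}\in(R_0,R_{\rm in})$ such that:

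1. wherever an inscribed circle of radius $R_{\rm c}$ touches the wall, the one-sided curvatures $\kappa$ of the wall are less than $1/R_{\rm c}$;
2. no such circle touches the wall at three points.

These conditions hold on an open dense set. At a contact one always has $\kappa\le1/R_{\rm c}$. Equality in the interior of an arc forces $\kappa'=0$, as otherwise the circle would cross the wall. Condition 1 therefore holds unless $1/R_{\rm c}$ is a critical value or an endpoint value of $\kappa$, and by Sard's theorem these values form a closed null set.

Given condition 1, each contact is a nondegenerate minimum of the distance to the wall, and defines a $C^1$ local distance function $D_i(c)$. The equations $D_1=D_2=D_3=R_{\rm c}$ for $(c,R_{\rm c})$ have a Jacobian with rows $(\nabla D_i,-1)$. It is nonsingular, because three distinct unit vectors do not lie on a line. Radii that violate condition 2 are therefore isolated.

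The boundary of the core now consists of finitely many $C^1$ *sides*, joined at *corners*, where the circle has two contacts. At least one corner exists. Otherwise the support function of $\Omega$ would exceed that of the core by $R_{\rm c}$ in every direction, contradicting $R_{\rm c}>R_0$.

Number the sides clockwise. Near side $i$ we use as coordinates the depth $d_i=R_{\rm c}-D_i(c)$ and the arclength of the foot of $c$ on the corresponding stretch of wall. Near a corner, $(d_{i-1},d_i)$ are coordinates, because the two normals are distinct and, as $R_{\rm c}<R_{\rm in}$, not opposite. (If there is only one side, its two ends are treated separately.)

For small $d_i>0$ the particle alternates between almost complete circles and short arcs, meeting the wall at a small angle $\alpha$. Let $h$ be the distance from the wall, measured inward. On the omitted part of an almost complete circle, and on a short arc, respectively,

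$$
h''=R_{\rm c}^{-1}-\kappa+O(\alpha^2),\qquad h''=-R_{\rm c}^{-1}-\kappa+O(\alpha^2). \tag{3}
$$

Consequently $d_i$ is of order $\alpha^2$, and successive collisions advance clockwise by distances of order $\alpha$. Integrating $h'h''$ shows that successive angles have the ratio $1+O(\alpha)$ where $\kappa$ is Lipschitz, and a bounded ratio across each of its finitely many jumps. The sum of the angles along a stretch of wall is bounded by a multiple of its length. Hence $\alpha$ changes by only a bounded factor along the entire stretch.

Let $W_i$ be the map from one almost complete circle to the next. To define all of its iterates, continue the stretch a little along the true wall and then along a tangent line. We have found a constant $C>1$ such that an orbit of small initial depth $d$ keeps its depth in $[d/C,Cd]$, while its foot advances by between $\sqrt d/C$ and $C\sqrt d$ per step.

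Put $M=16C^4$. For small $\epsilon$, place at the corner where side $i$ begins the box

$$
Q_i=\{\epsilon/C\le d_{i-1}\le CM\epsilon,\quad \epsilon\le d_i\le M\epsilon\}.
$$

Its points represent arcs that start on stretch $i-1$ and end on stretch $i$. A path in $Q_i$ is said to *cross* it if it joins the two edges on which $d_i$ is extremal.

Let $L_i$ be the length of stretch $i$, and let $N$ be any integer between $L_i/(3C\sqrt\epsilon)$ and $L_i/(2C\sqrt\epsilon)$. Under $W_i^N$, one end of a crossing path advances by at most $L_i/2$, and the other by at least $4L_i/3$. The image stays in the strip $\epsilon/C\le d_i\le CM\epsilon$, which $Q_{i+1}$ cuts from edge to edge. Thus some subpath is mapped onto a path crossing $Q_{i+1}$.

The orbits so obtained are true billiard orbits. The boxes have diameter $O(\epsilon)$, whereas the steps are of order $\sqrt\epsilon$. Every intermediate center is therefore at a distance at least of order $\sqrt\epsilon$ from both corners, and its circle meets only stretch $i$. For the same reason, different values of $N$ select disjoint compact subsets of $Q_i$.

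Repeating the construction gives nested subpaths that realize any sequence of admissible values of $N$, and compactness extends this to two-sided sequences. We obtain a compact invariant set of nonsingular orbits, on which the return map to $Q_1$ has a full shift as a continuous factor. Each circuit takes a bounded number of collisions, so the topological entropy is positive.

For the stadium with $R_{\rm c}<R$ the core has no corners, but the junctions between straight sides and caps serve instead. Let $d_{\rm s}$ and $d_{\rm c}$ be the depths relative to the line and to the circle that meet at a junction. Let $\xi$ be the coordinate of $c$ along their common tangent, measured from the junction. Then

$$
\xi^2=(R-R_{\rm c}+d_{\rm c})^2-(R-R_{\rm c}+d_{\rm s})^2 .
$$

With $\eta=R_{\rm c}/3R$, take at each junction the box

$$
\xi>0,\qquad \epsilon\le d_{\rm s}\le(1+\eta)\epsilon,\qquad (1+2\eta)\epsilon\le d_{\rm c}\le(1+3\eta)\epsilon .
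$$

In this box

$$
\xi^2\le 2R_{\rm c}(1-R_{\rm c}/R)\epsilon+O(\epsilon^2)<2R_{\rm c}d_{\rm s}-d_{\rm s}^2 .
$$

The junction therefore lies inside the cyclotron circle, so that the arc starts on one piece of the wall and ends on the next. All collisions between two consecutive boxes then occur on a single piece.

On a line or a circle the depth $d$ is exactly conserved. By Eq. (3), the step is a constant times $\sqrt d\,[1+o(1)]$. The two ends of a crossing path thus move at speeds whose ratio tends to a constant greater than one. There are consequently of order $\epsilon^{-1/2}$ values of $N$ for which one end stops well short of the next junction and the other passes well beyond it. The preceding argument now applies, and (A) is proved.

We now turn to (B), and first reduce the motion to a map of an annulus. Choose units in which $R_{\rm c}=|{\bf v}|=1$, so that $R=\beta$. In complex notation, a particle arriving at the wall point $\beta e^{i\theta}$ has $c=e^{i\theta}(\beta-e^{-i\alpha})$, and it leaves with $c'=e^{i\theta}(\beta+e^{-i\alpha})$. Introduce the coordinates

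$$
y=\beta\arg c,\qquad p=\frac{\beta^2+1-|c|^2}{2\beta}.
$$

For circles that meet the wall, $p=\cos\alpha$ and $d^2c=dy\,dp=ds\,dp$. Circles with $p>1$ lie inside the disc. A wall collision acts by $(y,p)\mapsto(y-\beta\Theta,-p)$, where

$$
\tan\Theta(p)=a\sin\alpha,\qquad a=\frac{2\beta}{\beta^2-1}.
$$

Two collisions give the twist map $W(y,p)=(y-2\beta\Theta,p)$. Its derivative preserves $\delta p$ and increases the slope $z=\delta y/\delta p$ by

$$
K(p)=\frac{2\beta a\,p}{\sin\alpha\,(1+a^2\sin^2\alpha)}, \tag{4}
$$

which is positive and increasing for $0<p<1$.

At a barrier point $x$, write $c=x+{\bf n}$, with ${\bf n}$ a unit vector. Then $c'=x-{\bf n}$, and

$$
p=\frac{\sigma(x)}2-\frac{x\cdot{\bf n}}{\beta},\qquad p+p'=\sigma(x). \tag{5}
$$

We take $\ell$ so small that $1<\sigma<2$ along the barrier. If either circle is tangent to the barrier or meets it twice, then ${\bf n}$ is within $O(\ell)$ of a normal to the barrier. As the barrier's line is at distance $\beta/2$ from the origin, Eq. (5) gives $p=(\sigma_0\pm1)/2+O(\ell)$. The upper value exceeds $1$. The lower one lies in $(0,p_*)$, and accounts for the exceptional bands in (i). In every other barrier collision of a particle coming from the wall, each of the two circles meets the barrier once, transversally.

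There are then two possibilities. If $p'>1$, the reflected particle completes a full circle and returns to $x$ on the opposite face. A second reflection restores the original center and velocity, and the particle continues as if the barrier were absent. By Eq. (5), this is what happens whenever $p<p_*$. If instead $p'<1$, the reflected particle proceeds to the wall, and both $p$ and $p'$ lie in $(p_*,1)$. This proves (i).

Let $\mathcal A$ be the annulus $p_*<p<1$, and let the *window* $\Lambda\subset\mathcal A$ be the open set on which the second possibility occurs. Parametrize the barrier by $x=P+u\boldsymbol\tau$. The window has two components, distinguished by the sign of $x\cdot{\bf v}$, each of which is given by $|u|<\ell/2$ and $\sigma-1<p<1$. Each component meets every level $p\in(p_*,1)$.

Let $G$ be the involution that equals $c\mapsto2x-c$ on $\Lambda$ and the identity elsewhere. On $\mathcal A$ we then have

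$$
T^2=F\equiv W\circ G .
$$

This resembles a linked twist map, and we study it using invariant cones, as is done for such maps [12]. Two estimates are needed, one for $G$ and one for $W$.

To linearize $G$, use $(u,p)$ as coordinates on $\Lambda$, and write $\delta y=A\,\delta u+q\,\delta p$ and $\delta y'=A'\delta u+q'\delta p'$. The map $G$ has Jacobian $-1$ in both the $(y,p)$ and the $(u,p)$ coordinates, so $A'=A$. With $k=A^{-1}d\sigma/du$, Eq. (5) yields

$$
\delta p'=k(\delta y-q\,\delta p)-\delta p,\qquad \delta y'-q'\delta p'=\delta y-q\,\delta p. \tag{6}
$$

If $\vartheta$ is the direction of ${\bf n}$, then

$$
d^2c=|{\bf n}\cdot\boldsymbol\tau|\,du\,d\vartheta,\qquad \Big|\frac{\partial p}{\partial\vartheta}\Big|=\frac{|x\cdot{\bf v}|}{\beta},\qquad \frac{\partial y}{\partial\vartheta}=\frac{\beta(1+x\cdot{\bf n})}{|c|^2}.
$$

It follows that

$$
|k|=\frac{2|x\cdot\boldsymbol\tau|\,|x\cdot{\bf v}|}{\beta^2|{\bf n}\cdot\boldsymbol\tau|},\qquad |q|=\frac{\beta^2|1+x\cdot{\bf n}|}{|c|^2\,|x\cdot{\bf v}|}.
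$$

On the closure $\bar\Lambda$ we have $|c|\ge\beta-1\ge0.9\beta$ and $|x\cdot{\bf n}|\le\beta(1-\sigma/2)<\beta/2$. The latter inequality keeps ${\bf n}\cdot\boldsymbol\tau$ away from zero, so that $k$ is bounded uniformly for small $\ell$. Moreover,

$$
(x\cdot\boldsymbol\tau)^2=\beta^2\Big(\frac34-\frac\sigma\beta\Big)\ge0.55\beta^2,\qquad (x\cdot{\bf v})^2\ge\beta^2\Big(\sigma-\frac{\sigma^2}4-\frac\sigma\beta\Big)\ge0.65\beta^2 .
$$

Thus $|k|>1.18$ and $|q|,|q'|<0.93$.

Set $Z=2.75$, and consider a vector with $|z|\ge Z$. Then $w\equiv|z-q|>1.82$, and Eq. (6) gives

$$
m\equiv\Big|\frac{\delta p'}{\delta p}\Big|\ge1.18w-1>1.14,\qquad |z'|\le|q'|+\frac wm<2.6, \tag{7}
$$

$$
m^2(Z-|z'|)\ge m(1.82m-w)\ge1.29(w-1.82)\ge1.29(|z|-Z). \tag{8}
$$

The case $\delta p=0$ is included as a limit.

The second estimate says that the twist always restores a large slope before the next visit to the window:

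$$
c\in\bar\Lambda,\quad W^Nc\in\bar\Lambda,\quad N\ge1\quad\Longrightarrow\quad NK(p)>2Z=5.5. \tag{9}
$$

To see this, note that $\bar\Lambda$ lies within distance $1+\ell/2$ of $P$, and that $|P|^2-1>0.79\beta^2$. For small $\ell$, polar angles in $\bar\Lambda$ therefore differ from that of $P$ by at most $\chi$, where $\tan^2\chi<1/(0.79\beta^2)$. A return requires either $N\Theta\le\chi$ or $N\Theta\ge\pi-\chi>3$.

In the first case $a\sin\alpha\le\tan\chi$. As $a>2/\beta$, we obtain $\sin\alpha<0.563$, $p>0.826$ and $a^2\sin^2\alpha<0.013$, so that Eq. (4) gives $K>5.7$. In the second case $Na\sin\alpha>3$, and hence $NK>6\beta p/(1+a^2)>5.7\beta p$. This suffices, because $\beta p_*\ge1-O(\beta\ell)$.

These estimates yield a continuous invariant cone field. Define

$$
z_0(c)=\min\Big\{Z,\ \min_{N\ge1}\big[-Z+NK(p)+J\,{\rm dist}(W^{-N}c,\Lambda)\big]\Big\}.
$$

Only boundedly many $N$ matter, so $z_0$ is continuous, and $|z_0|\le Z$. By Eq. (9) and compactness, $z_0=Z$ on $\bar\Lambda$ if the constant $J$ is large enough. The definition also gives $z_0(Wc)\le z_0(c)+K$ everywhere, and $z_0(Wc)\le K-Z$ for $c\in\bar\Lambda$.

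Introduce the quadratic form

$$
\Phi=\delta p\,(\delta y-z_0\,\delta p),
$$

and take $\Phi\ge0$ as the cone. Outside the window, $F$ does not decrease $\Phi$. At a visit to the window, Eqs. (7) and (8) show that the cone is mapped strictly inside the next one. They also show that $\Phi$ is multiplied by at least $1.29$, and $|\delta p|$ by at least $1.14$. As $G$ is an involution, the same statements hold for $-\Phi$ and the complementary cone under $F^{-1}$.

To prove ergodicity we use the local ergodic theorem of Liverani and Wojtkowski, in the version of Del Magno and Markarian [13]. The following special case suffices. Consider an area- and orientation-preserving map of a compact surface. Let it be a $C^2$ diffeomorphism from the interior minus a set $S^+$ onto the interior minus a set $S^-$, with first and second derivatives growing at most as a power of the inverse distance to these sets and the boundary. Suppose that it has a continuous invariant cone field $\Phi\ge0$, and that:

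- (a) the singular set of each positive or negative iterate is a finite union of closed $C^2$ arcs that meet only at endpoints;
- (b) tangents to $S^-$ lie in the cones, and tangents to $S^+$ in the complementary cones;
- (c) forward iterates shorten cone vectors by at most a fixed factor, and likewise for backward iterates and the complementary cones;
- (d) at almost every point of $S^-$, with respect to arclength, forward iteration sends $\Phi$ to $+\infty$ uniformly on unit cone vectors, and likewise for $-\Phi$ on $S^+$ under backward iteration.

Call a point *sufficient* if some iterate that is smooth there multiplies $\Phi$ on the cone (or, going backward, on the complementary cone) by at least a constant greater than $9$. The theorem states that each sufficient point has a neighborhood contained, up to a null set, in one Bernoulli component. These components are the cyclically permuted pieces of an ergodic component on which the return map is Bernoulli.

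Because $G$ reverses orientation on $\Lambda$, we apply the theorem to two oppositely oriented copies of $\bar{\mathcal A}$, switching copies at each visit. Physically, the copy records whether the arc is traced by an electron or a hole. The set $S^+$ consists of the arcs $u=\pm\ell/2$ and $p'=1$ of $\partial\Lambda$, and $S^-=WS^+$. The derivative bounds hold because $G$ is analytic on $\bar\Lambda$, while $W$ has only a square-root singularity at $p=1$.

By Eq. (6), the arcs of $S^+$ have slope $q$ or $q+1/k$, so that $|z|<Z$. Hence $\Phi<0$ on their tangents, and $\Phi>0$ on those of $S^-$. This verifies (b).

For (a), we show by induction that the forward images of $S^-$ consist of finitely many arcs that are regular and analytic up to their endpoints. Such arcs intersect in finitely many points or subarcs, and $G$ preserves regularity. The only issue is thus the action of $W$ on an arc that ends on $p=1$. On $S^+$, and after each visit by Eq. (7), the arc has $\delta p\ne0$, and so is an analytic graph $y=g(p)$. Its image under $W^N$ is $\big(g(\cos\alpha)-2N\beta\Theta,\ \cos\alpha\big)$. This is analytic in $\alpha$, and it is regular at $\alpha=0$ because $d\Theta/d\alpha=a\neq0$ there. Backward images of $S^+$ are treated identically.

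For (c), follow a cone vector up to its first visit. If $|z|\le Z$, its length is initially comparable to the conserved quantity $|\delta p|$. Otherwise $|\delta y|$ does not decrease. Just after the visit, Eq. (7) makes the length comparable to $|\delta p|$, which never decreases thereafter. The backward statement follows in the same way.

For (d), call a level resonant if $\Theta(p)/\pi$ is rational. There are countably many such levels. On any other level $W$ is an irrational rotation, and all of its orbits enter $\Lambda$. A forward orbit of $F$ is therefore nonsingular, with infinitely many visits, unless it:

1. reaches $S^+$;
2. is sent onto a resonant level by a visit; or
3. is a periodic orbit of $W$ that avoids $\Lambda$.

Points of the first two kinds lie on countably many arcs whose tangents have $\Phi<0$. Those of the third kind lie on resonant levels, whose tangents have $\Phi=0$. All these curves are transverse to $S^-$, and so meet it in a countable set. At the remaining points of $S^-$, the first visit makes $\Phi$ positive on all unit cone vectors, and each later visit multiplies it by at least $1.29$. Reversing time completes the verification of (d).

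It remains to pass from local to global ergodicity. The set $U=\bigcup_{N\in\mathbb Z}W^N\Lambda$ is open and contains every nonresonant level, so it has full measure. It is connected, because each component of each $W^N\Lambda$ meets all those levels. It contains no orbit of the third kind.

Since $1.29^9>9$, nine visits in either direction of time make a point sufficient. A point of $U$ that is not sufficient must thus lie both on one of countably many arcs with $\Phi<0$ and on one of countably many arcs with $\Phi>0$. Such points are countable, and removing them leaves $U$ connected.

Each copy of $\mathcal A$ therefore lies in a single Bernoulli component. Sets of positive measure remain on their copy and sets of positive measure switch, so there is just one such component. The two-copy map is Bernoulli, and hence so is its factor $F$ [14]. As $T$ exchanges the bands $p>p_*$ and $p<-p_*$, this proves (ii).

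We can now evaluate the Lyapunov exponent. Let $\mu$ be the fraction of $\mathcal A$ occupied by $\Lambda$. Visits occur with frequency $\mu$, and $F=T^2$, so Eq. (7) gives $\lambda\ge\frac12\mu\ln1.14>0$. The equality of $\lambda$ with the entropy, for normalized area on the sea, is Pesin's formula for maps with singularities [15].

To find $\mu$, fix $x$, and let ${\bf e}$ be a unit vector perpendicular to $x$. In the window, ${\bf n}$ ranges over two arcs centered on $\pm{\bf e}$, whose half-width $\vartheta_0$ obeys $|x|\sin\vartheta_0=\beta(1-\sigma/2)$. The sign of ${\bf n}\cdot\boldsymbol\tau$ is constant on each arc, so the area of $\Lambda$ is

$$
\int4\sin\vartheta_0\,|{\bf e}\cdot\boldsymbol\tau|\,du=2\beta\int(2-\sigma)\,d\theta ,
$$

where $d\theta=|{\bf e}\cdot\boldsymbol\tau|\,du/|x|$ is the angle subtended by $du$. The area of $\mathcal A$ is $2\pi\beta(1-p_*)$. Thus $\mu=2f\,[1+O(\ell)]$.

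Consider a visit that occurs $N$ steps after the previous one. The incoming cone vector has $|z-NK|<2.6$, with $NK>5.5$. By Eqs. (6) and (7), $m/NK$ is bounded above and below by positive constants independent of $\ell$. Each level meets $\Lambda$ in intervals of length $O(\ell)$, and $\ln K$ is integrable, so the average of $\ln K$ over $\Lambda$ is $O(1)$. The ergodic theorem then gives

$$
\lambda=\tfrac12\mu\,\big[\langle\ln N\rangle_\Lambda+O(1)\big]. \tag{10}
$$

Kac's formula $\langle N\rangle_\Lambda=1/\mu$ and Jensen's inequality yield $\langle\ln N\rangle_\Lambda\le\ln(1/\mu)$.

For the opposite bound, let $y_\pm(p)$ be the coordinates of the two circles of level $p$ through $P$. The bound on $q$ gives $|dy_\pm/dp|<1$, and the window lies within $O(\ell)$ of these two graphs. A return after $N$ steps requires one of the functions

$$
2N\beta\,\Theta(p)-y_i(p)+y_j(p),\qquad i,j\in\{+,-\},
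$$

to lie within $O(\ell)$ of a multiple of $2\pi\beta$. By Eq. (9), it also requires $p$ to lie in the interval on which $NK>5.5$. There each function is monotonic, with total variation $O(N)$ and derivative of magnitude at least $NK-2\ge NK(p_*)/2$.

The admissible values of $p$ therefore have total length $O(\ell)$, uniformly in $N$. No single value of $N$ has probability greater than $O(\ell)$ in $\Lambda$, and so $\langle\ln N\rangle_\Lambda\ge\ln(1/\ell)-O(1)$. As $f$ is of order $\ell$, Eq. (10) now gives Eq. (1), and the proof of (B) is complete.

These results concern the ideal model of Ref. [2], and their experimental realization would be demanding. Result (A) needs only a cyclotron radius comparable to the size of the table, but its orbits are nearly grazing and may occupy zero area. For (B), the estimate $R_{\rm c}\gtrsim0.6\,\mu{\rm m}$ given in Ref. [2] for Nb/InAs calls for a disc of radius at least $6\,\mu{\rm m}$, and for ballistic motion over many circuits. The sharp edge of the sea also relies on the exact cancellation of two reflections at the barrier, so the proof does not extend to a barrier of finite thickness.

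Three questions are left open: (i) whether the stadium, without a barrier, has a chaotic set of positive area; (ii) whether its horseshoes persist throughout the range $R_{\rm c}\ge R$, which contains two of the three fields examined numerically in Ref. [2]; and (iii) how the sharp division of phase space in (B) is reflected in the quasiparticle spectrum.

---

[1] See, e.g., N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, Providence, 2006).

[2] I. Kosztin, D. L. Maslov and P. M. Goldbart, Phys. Rev. Lett. **75**, 1735 (1995).

[3] A. F. Andreev, Sov. Phys. JETP **19**, 1228 (1964).

[4] P. G. Silvestrov, M. C. Goorden and C. W. J. Beenakker, cond-mat/0208192; M. C. Goorden, Ph. Jacquod and C. W. J. Beenakker, cond-mat/0505206. For a review, see C. W. J. Beenakker, cond-mat/0406018. In this literature a "chaotic Andreev billiard" usually means a cavity that is already chaotic under specular reflection, coupled to a superconductor along part of its boundary.

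[5] N. G. Fytas et al., cond-mat/0504322.

[6] J. Wiersig, nlin/0106037.

[7] R. G. Niemeyer, arXiv:1411.1825.

[8] T. Tasnádi, Commun. Math. Phys. **187**, 597 (1997); B. Gutkin, Commun. Math. Phys. **217**, 33 (2001).

[9] M. Bialy and A. E. Mironov, J. Phys. A **49**, 455101 (2016); M. Bialy, A. E. Mironov and L. Shalom, J. Geom. Phys. **154**, 103716 (2020); D. Bhandari, arXiv:2609.18937. For nearly grazing orbits in magnetic CBs, see N. Berglund and H. Kunz, J. Stat. Phys. **83**, 81 (1996).

[10] L. A. Bunimovich, Chaos **11**, 802 (2001).

[11] A. Clarke and R. Ramírez-Ros, arXiv:2309.09892. The destabilizing effect of curvature jumps in CBs goes back to A. Hubacher, Commun. Math. Phys. **108**, 483 (1987). For topological horseshoes, see J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[12] R. Burton and R. W. Easton, in *Global Theory of Dynamical Systems*, Lecture Notes in Mathematics **819** (Springer, Berlin, 1980); M. Wojtkowski, Ann. N.Y. Acad. Sci. **357**, 65 (1980); Ergod. Theory Dyn. Syst. **5**, 145 (1985).

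[13] C. Liverani and M. P. Wojtkowski, Dynamics Reported **4**, 130 (1995), Sec. 7; G. Del Magno and R. Markarian, Ergod. Theory Dyn. Syst. **33**, 983 (2013). We use Theorem 3.1 of the latter, as numbered in arXiv:1010.1229. Conditions (a), (b), (c) and (d) imply its hypotheses L1, L2, L4 and L3, respectively.

[14] D. S. Ornstein, Adv. Math. **5**, 349 (1970).

[15] A. Katok and J.-M. Strelcyn, with F. Ledrappier and F. Przytycki, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Mathematics **1222** (Springer, Berlin, 1986). A logarithmic law analogous to Eq. (1) is known for Sinai billiards with a small scatterer: B. Friedman, Y. Oono and I. Kubo, Phys. Rev. Lett. **52**, 709 (1984).
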